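\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shY}{\mathcal{Y}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\ido}{\mathfrak{o}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
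\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Bas}{\operatorname{Bas}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Singularities of geometric generic fibers]
{Orbit ideals and the singularities of geometric generic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a singularity in positive
characteristic to lie on the geometric generic fiber of a morphism between smooth
schemes. It replaces Schr\"oer's theorem on invertible summands of the cotangent
sheaf, which turns out to be false. We correct the list of rational double points
that occur in characteristic two, where infinitely many were missing, and extend
it to the simple singularities of all dimensions and characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper we characterize the singularities that lie on geometric generic fibers of
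morphisms between smooth schemes, and then list the simple singularities among them.

The generic fiber of such a morphism is a regular scheme $Y$ over a function field
$E$. In characteristic $p>0$, its base change $X=Y\otimes_EF$ to an algebraically
closed field $F$ may be singular. The classical example is the cusp in a quasielliptic
fibration \cite{BM}. One says that $X$, and each of its singularities,
\emph{descends to a regular scheme}.

Hirokado \cite{Hirokado} determined the rational double points with this property in
odd characteristic, and asked for the answer in characteristic two.
Schr\"oer \cite{Schroeer} found necessary conditions involving local fundamental groups,
Tjurina numbers and projective dimensions. His first main theorem
asserts that $\Omega^1_{X/F}$ has an invertible summand at every point of codimension two.
In other words, some vector field moves the point. From this he deduced his second main
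theorem, by which the rational double points that descend for $p=2$ are exactly
$A_{2^e-1}$, $D_n^0$, $E_7^0$ and $E_8^0$, in Artin's notation \cite{Artin77}.
(We quote the arXiv version. Its introduction also lists $E_6^0$, which is correctly
excluded in its Theorem 6.4.)

Neither theorem is correct. The regular surface
$$
z^2+y^3z+x^3+\lambda x=0
$$
over $\FF_2(\lambda)$ acquires a singularity of type $E_7^2$, and no vector field moves this point.
To obtain a true statement, one has to use infinitesimal automorphisms of all orders, and
allow them to deform the coefficients of the equations.
The orbit of the closed point under these automorphisms is a closed subscheme, whose
ideal we call the \emph{orbit ideal} (Definition \ref{orbit}). Our first main
result says that it decides the question:

\begin{maintheorem}
Let $R$ be the complete local ring at a closed point of a scheme of finite type over an
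algebraically closed field $F$ of characteristic $p>0$. Then $R$ descends to a regular
scheme if and only if its orbit ideal is generated by a regular sequence and
$\trdeg(F/\FF_p)\geq\edim(R)-\dim(R)$.
\end{maintheorem}

There is no restriction on the dimension, and $R$ need not be isolated or reduced.
The statement is local: we do not address whether a given scheme $X$ descends globally.
The passage from vector fields to automorphisms of all orders cannot be avoided:

\begin{maintheorem}
For every prime power $q=p^e>1$ and every $d\geq 2$, there is an isolated hypersurface
singularity of dimension $d$, defined over $\FF_p$, that descends to a regular scheme, although
all its infinitesimal automorphisms of exponent $q$ fix the closed point.
In particular, its cotangent module has no invertible summand.
\end{maintheorem}

The next result answers Hirokado's question:

\begin{maintheorem}
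In characteristic two, a rational double point descends to a regular scheme if and only
if it is one of the following:
\begin{enumerate}
\item $A_{2^e-1}$ with $e\geq 1$, or $D_n^0$ with $n\geq 4$, or $E_7^0$, or $E_8^0$;
\item $D_n^r$ with $r\geq 1$, where $2r$ is the largest power of two dividing $n$;
\item $E_7^1$ or $E_7^2$.
\end{enumerate}
\end{maintheorem}

The singularities in (2) and (3) are new. There is one of type $D_n$ for each even $n$
that is not a power of two, starting with $D_6^1$, $D_{10}^1$, $D_{12}^2$.
None of them has an invertible summand in its cotangent module, by the computations in
\cite{Schroeer}, Section 6; see also Schr\"oer and Tziolas \cite{ST}.
In Theorem \ref{simple} we extend the classification to the simple singularities of
Greuel and Kr\"oning \cite{GK}, in every dimension and every positive characteristic.

The idea of removing singularities by twisting along a regularly embedded orbit of a
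finite group scheme is due to Schr\"oer \cite{Schroeer07}. It was developed by Brion
\cite{Brion1}, \cite{Brion2} into the theory of equivariantly normal and regular varieties.
In those works an action of an algebraic group scheme is given. Here no group is given, the automorphisms
of the germ form an infinite-dimensional groupoid, and every regular form has to be accounted for.
That vector fields may fail to detect directions along which a singularity stays constant is also
the theme of Chiu and Hauser \cite{CH}.

The paper runs as follows. Section \ref{forms} introduces forms of a singularity and their fiber ideals.
In Section \ref{orbit ideal} we define the orbit ideal and show that it lies in every fiber ideal.
In Section \ref{generic forms} we construct forms whose fiber ideals approximate it.
The criterion is proved in Section \ref{criterion section}.
Section \ref{summands} contains the counterexamples, and Sections \ref{rdp section}
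and \ref{simple section} the classification. The proofs in these last three sections
do not depend on Sections \ref{generic forms} and \ref{criterion section}.

\section{Forms and fiber ideals}
\label{forms}

Fix algebraically closed fields $k\subset F$ of characteristic $p>0$.
All subfields of $F$ are assumed to contain $k$.
Separable extensions preserve regularity, so the choice $k=\bar{\FF}_p$ gives the setting
of \cite{Schroeer} and of the introduction.
A \emph{singularity} is a ring
$$
R=P/I,\qquad P=F[[T_1,\ldots,T_n]],
$$
where $I$ is generated by a tuple $f$ of polynomials in the maximal ideal $\maxid\subset P$.

\begin{definition}
A \emph{form} of $R$ consists of a subfield $E$ with $E\subset F$ purely inseparable,
the local ring $B$ at a closed point of an $E$-scheme of finite type, and an $F$-isomorphism
between the completion of $B\otimes_EF$ and $R$. We say that $R$
\emph{descends to a regular scheme}, or simply \emph{descends}, if it has a form with $B$ regular.
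\end{definition}

A regular model over an arbitrary subfield of $F$ gives a regular form after a separable
extension (\cite{Schroeer}, Lemma 1.2). By spreading out, $R$ descends
if and only if it is a complete local ring on a geometric generic fiber of a morphism
between smooth $k$-schemes.

Let $B$ be a form. Its residue field $\kappa$ is finite and purely inseparable over $E$.
Since $\edim(R)\leq n$, we can write $B$ as a quotient of the local ring $\Lambda$ at a closed point of
a smooth $E$-scheme of dimension $n$. The given isomorphism lifts to an isomorphism between
the completion of $\Lambda\otimes_EF$ and $P$. The map $\Lambda\ra P$ is faithfully flat.
We say that an ideal of $P$ is \emph{defined over $E$} if it is extended from $\Lambda$. We call
$$
\idp=\maxid_\Lambda P
$$
the \emph{fiber ideal}. It is the preimage of $\maxid_BR$, and $P/\idp=\kappa\otimes_EF$.
For an ideal $\ida\subset P$, let $\Delta(\ida)$ be the ideal generated by the elements
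of $\ida$ and their first partial derivatives. The \emph{colength} of $\ida$ is $\dim_F(P/\ida)$.

\begin{lemma}
\label{fiber}
Every form has the following properties.
\begin{enumerate}
\item The ideals defined over $E$ include $I$ and $\idp$. They are stable under sums, products,
ideal quotients and $\Delta$. Each proper one is contained in $\idp$.
\item The ideal $\idp$ is generated by a regular sequence of length $n$. Its colength is
a power of $p$, and divides the colength of each $\maxid$-primary ideal defined over $E$.
\item If $B$ is regular, then $I\cap\maxid\idp=\maxid I$.
In particular, if $I=(f)$ is principal and nonzero, then $f\notin\maxid\idp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Ideal quotients commute with flat base change. The $E$-derivations of $\Lambda$
generate the module of continuous $F$-derivations of $P$, which gives the claim for $\Delta$. The rest is clear.

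(2) A regular system of parameters of $\Lambda$ generates $\idp$. The colength of $\idp$
is $[\kappa:E]$, and a $\Lambda$-module of finite length has a filtration with quotients $\kappa$.

(3) The kernel of $\Lambda\ra B$ is generated by part of a regular system of parameters.
Hence $I$ is generated by part of a minimal system of generators of $\idp$.
\end{proof}

\section{The orbit ideal}
\label{orbit ideal}

Choose a subfield $K\subset F$ that is finitely generated over $k$ and contains the coefficients of $f$,
and put $S=K[[T]]/(f)$. Given a local Artin $k$-algebra $A$ and a $k$-homomorphism
$\sigma:K\ra A$, we write $S_\sigma=A[[T]]/(f^\sigma)$, where $\sigma$ is applied to the coefficients.

\begin{definition}
\label{orbit}
A \emph{motion} over $A$ consists of two $k$-homomorphisms $\sigma,\tau:K\ra A$ that agree modulo $\maxid_A$, and
an isomorphism of $A$-algebras $\varphi:S_\sigma\ra S_\tau$ that is the identity modulo $\maxid_A$.
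It has \emph{exponent} $q=p^e$ if $a^q=0$ for all $a\in\maxid_A$. It defines a homomorphism
$$
\ev_\varphi: S\lra S_\sigma\stackrel{\varphi}{\lra}S_\tau\stackrel{T\mapsto 0}{\lra}A.
$$
The \emph{orbit ideal} $\ido\subset S$ is the intersection of the kernels of $\ev_\varphi$,
taken over all motions.
\end{definition}

If $f$ has coefficients in $k$, we may take $K=k$. The motions are then the infinitesimal
automorphisms of $S$, and $\ido$ is the ideal of the orbit of the closed point.
We say that a motion \emph{fixes the closed point} if $\ev_\varphi(\maxid_S)=0$.

\begin{proposition}
\label{lower}
For every form $B$ of $R$, we have $\ido R\subset\maxid_BR$.
\end{proposition}

\begin{proof}
By Artin approximation (\cite{Artin69}, Theorem 1.10), the map $B\otimes_EF\ra R$ is congruent,
modulo any given power of $\maxid_R$, to a map into the henselization of $F[T]/(f)$ at the origin.
If the power is high, the new map again induces an isomorphism on completions, and it gives the same
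$\maxid_R$-primary ideal $\maxid_BR$. The new map is defined over a finite extension $L$ of $E$ inside $F$,
which we choose to contain $K$ and $\kappa$. So we may assume that the form comes from an isomorphism
$$
\hat B\otimes_EL\simeq L[[T]]/(f).
$$

The ring $A=F\otimes_EL$ is local Artin. The maps $\sigma(c)=c\otimes 1$ and $\tau(c)=1\otimes c$
from $L$ to $A$ agree on $E$, and they agree modulo $\maxid_A$. Base change along them identifies both $S_\sigma$ and $S_\tau$
with the completion of $B\otimes_EA$. This gives a motion $\varphi$.
The map $\ev_\varphi$ extends to the $F$-linear map $R\ra S_\sigma\ra S_\tau\ra A$, whose restriction
to $B$ is the residue map $B\ra\kappa\subset L$ followed by $\tau$.
So this map is the composite $R\ra F\otimes_E\kappa\subset F\otimes_EL$, and its kernel is $\maxid_BR$.
\end{proof}

\section{Generic forms}
\label{generic forms}

We keep the notation of the preceding section. Our aim is the following converse.

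\begin{proposition}
\label{upper}
Suppose that $F$ has infinite transcendence degree over $k$. Then for each $N\geq 1$
there is a form $B$ of $R$ with $\maxid_BR\subset\ido R+\maxid_R^N$.
\end{proposition}

The proof takes up the whole section. Let $\ido_q\subset S$ be the intersection of the kernels of $\ev_\varphi$
over the motions of exponent $q$. These ideals decrease with $q$, and their intersection is $\ido$.
By Chevalley's Lemma we can fix $q$ with $\ido_q\subset\ido+\maxid_S^N$.
Write $T^q=(T_1^q,\ldots,T_n^q)$, let $\idc$ denote the ideal generated by $T^q$, and put $S_i=S/\idc^iS$ for $i\geq 1$.
The field $K$ is finite over $K^q$.

We first define a groupoid. Let $A$ be a $K^q$-algebra. The objects over $A$ are the
$K^q$-homomorphisms $\sigma:K\ra A$. An arrow from $\sigma$ to $\tau$ is a compatible system
of isomorphisms of $A[T^q]$-algebras
$$
\varphi_i:S_i\otimes_{K,\sigma}A\lra S_i\otimes_{K,\tau}A,\qquad i\geq 1,
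$$
such that the matrix of each $\varphi_i$, with respect to a $K$-basis of $S_i$, becomes
the identity matrix when its entries are raised to the $q$-th power. This condition does not depend
on the basis, and is stable under composition and inversion. The arrows are represented by
an affine scheme $\Spec(\Gamma)$. Every motion of exponent $q$ gives an arrow.

Let $\Gamma_i\subset\Gamma$ be the subring generated by $\sigma(K)$, $\tau(K)$ and the matrix entries of $\varphi_i$,
for the universal arrow. Then $\Gamma_i\subset\Gamma_{i+1}$, and $\Gamma_i$ is finite over $K$.
Since tensor products over $K$ are exact, the formulas for composition and inversion make
$G_i=\Spec(\Gamma_i)$ a finite flat groupoid over $\Spec(K)$. A point of $G_i$ is determined by $(\sigma,\tau,\varphi_i)$.
The ideal of the identity section is generated by elements whose $q$-th powers vanish.

Applying the universal $\varphi_1$ and setting $T=0$ gives a map $S\ra S_1\ra\Gamma_1$, which is $K$-linear via $\sigma$.
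Let $\idb\subset S$ be its kernel. For motions of exponent $q$, the map $\ev_\varphi$ factors through $S\ra\Gamma_1$. Hence
\begin{equation}
\label{inclusions}
\idc S\subset\idb\subset\ido_q\subset\ido+\maxid_S^N.
\end{equation}
It therefore suffices to find a form with $\maxid_BR\subset\idb R$.

Let $\Bas(S_j)$ be the $K$-scheme of bases of the vector space $S_j$. It is isomorphic to
a general linear group. The groupoid $G_i$ acts freely on
$$
V_i=\Bas(S_1)\times_K\ldots\times_K\Bas(S_i).
$$
By \cite{SGA3}, Expos\'e V, Th\'eor\`eme 4.1, the quotient $W_i=V_i/G_i$ is an affine scheme of finite type over $K^q$,
and $V_i\ra W_i$ is finite and faithfully flat, with $V_i\times_{W_i}V_i=G_i\times_KV_i$.
All $q$-th powers of functions on $V_i$ are invariant, so they are functions on $W_i$.

\begin{lemma}
\label{smooth}
The projection $W_{i+1}\ra W_i$ is smooth and surjective.
\end{lemma}

\begin{proof}
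The kernel $H$ of $G_{i+1}\ra G_i$ is a finite group scheme over $K$.
The map $G_{i+1}/H\ra G_i$ is a monomorphism of finite schemes, hence a closed embedding.
It is an isomorphism, because $\Gamma_i\ra\Gamma_{i+1}$ is injective.
So arrows of $G_i$ lift to $G_{i+1}$ locally in the flat topology, and it follows that
$$
W_{i+1}\times_{W_i}V_i=V_{i+1}/H=V_i\times_K(\Bas(S_{i+1})/H).
$$
The last factor is the quotient of a general linear group by a subgroup scheme, and thus smooth over $K$.
The assertion follows by flat descent.
\end{proof}

The maps $\varphi_i$ form a descent datum on $S_i\otimes_K\O(V_i)$. So this ring descends to an
$\O(W_i)[T^q]$-algebra $\shB_i$, and $\shB_{i+1}/\idc^i\shB_{i+1}$ is the pullback of $\shB_i$.

\begin{lemma}
\label{nilpotent}
Each nilpotent element $b\in\shB_1$ lies in $\idb S_1\otimes_K\O(V_1)$.
\end{lemma}

\begin{proof}
Regard $b$ as an equivariant function on $V_1$ with values in $S_1$.
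Its constant term, obtained by setting $T=0$, vanishes because $V_1$ is reduced.
Hence $\varphi_1(b(v))=b(\varphi v)$ has zero constant term, for each point $v$ and each arrow $\varphi$ acting on it.
For the universal pair $(\varphi,v)$, this says that $b$ is in the kernel of
$S_1\otimes_K\O(V_1)\ra\Gamma_1\otimes_K\O(V_1)$. That kernel is $\idb S_1\otimes_K\O(V_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Embed the function field of $V_1$ into $F$ over $K$. Let $E\subset F$ be the separable closure
of the function field of $W_1$. The field $L=E^{1/q}$ is finite over $E$.
By Lemma \ref{smooth}, the tautological point $w_1\in W_1(E)$ lifts to a compatible
system of points $w_i\in W_i(E)$. Each $w_i$ lifts uniquely to a point of $V_i(L)$, namely $a\mapsto w_i(a^q)^{1/q}$.
These lifts are compatible and $K$-linear. So the algebras $B_i=w_i^*(\shB_i)$ come with compatible
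isomorphisms $B_i\otimes_EL=S_i\otimes_KL$. Their inverse limit $B_\infty$ is an $E[[T^q]]$-algebra with
$$
B_\infty\otimes_EL=L[[T]]/(f).
$$
Since $E$ is separable over the function field of $W_1$, the maximal ideal of the local Artin ring $B_1$ is
generated by nilpotent elements of $\shB_1$. By Lemma \ref{nilpotent}, it is contained in $\idb S_1\otimes_KL$.

It remains to algebraize. The ring $M=L[T]/(f)$ is finite over $C=E[T^q]$.
For a $C$-algebra $C'$, consider the set of descent data on the algebra $M\otimes_CC'$ with respect to
$C'\ra C'\otimes_EL$. This functor commutes with filtered direct limits, and $B_\infty$ defines an element over $E[[T^q]]$.
By Artin approximation (\cite{Artin69}, Theorem 1.12), there is an element over an \'etale neighborhood of the origin in $\Spec(C)$
that agrees with it modulo $\idc$. Faithfully flat descent yields an $E$-scheme $Y$ of finite type
such that $Y\otimes_EL$ is an \'etale neighborhood of the origin in $\Spec(M)$.
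The corresponding local ring $B$ of $Y$ satisfies $B/\idc B=B_1$, as subrings of $S_1\otimes_KL$.
Together with (\ref{inclusions}), this gives $\maxid_BR\subset\idb R$.

Finally, replace $E$ by a separable extension over which $F$ is purely inseparable.
This does not change $\maxid_BR$, because the residue field of $B$ is purely inseparable over $E$.
\end{proof}

\section{The criterion for descent}
\label{criterion section}

Put $c=\edim(R)-\dim(R)$. We first settle the dependence on the field $F$.

\begin{lemma}
\label{field}
Let $F\subset F'$ be an extension of algebraically closed fields, and put $R'=F'[[T]]/(f)$.
Then $R$ descends if and only if $R'$ descends and $\trdeg(F/k)\geq c$.
\end{lemma}

\begin{proof}
If $R$ descends, so does $R'$. Suppose that $R'$ descends to a connected regular scheme $Y$ over $E\subset F'$.
By \cite{Artin69}, Corollary 2.6, the relevant point of $Y\otimes_EF'$ and the origin of $\Spec F'[T]/(f)$
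have a common \'etale neighborhood. We may assume that $E$ is finitely generated over $k$, and that
the point and the neighborhood are defined over a finitely generated extension $L\subset F'$ of $E$ containing $K$.
After adjoining a transcendence basis to $E$, we may assume that $L$ is finite over $E$.

Spreading out, we obtain varieties $W$, $V$, $Z$ over $k$ with function fields $E$, $L$, $K$, a finite morphism
$V\ra W$, a flat morphism $V\ra Z$, a dominant morphism $\pi:\shY\ra W$ of smooth varieties,
and a $W$-morphism $s:V\ra\shY$. We can arrange that $f$ is defined over $Z$, and that the following holds for each geometric point $v$ of $V$:
at $s(v)$, the fiber of $\pi$ has embedding dimension $\edim(R)$, and is \'etale-locally isomorphic to the germ
defined by the specialization of $f$ at $v$.

Fix a closed point $v\in V$, with image $w\in W$. The tangent map of $\pi$ at $s(v)$ has a source of dimension
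$\dim(W)+\dim(R)$ and a kernel of dimension $\edim(R)$. So its cokernel has dimension $c$, and
$c\leq\dim(W)\leq\trdeg(F'/k)$. Taking $F'=F$, we see that the inequality in the statement is necessary.

Now assume that this inequality holds, and put $t=\max(c,\dim Z)$. Then $t\leq\dim(W)$.
Let $W'\subset W$ be defined near $w$ by $\dim(W)-t$ general linear combinations of local coordinates.
Since $t\geq c$, it is transversal to $\pi$ at $s(v)$, so $\pi^{-1}(W')$ is smooth there.
The fiber of $V\ra Z$ through $v$ has dimension $\dim(W)-\dim(Z)$ and is quasifinite over $W$.
So the general equations of $W'$ cut it down to dimension $t-\dim(Z)$ at $v$.
An irreducible component $V'$ of $V\times_WW'$ through $v$ has dimension $t$, and hence dominates both $W'$ and $Z$.
As $t\leq\trdeg(F/k)$, its function field embeds into $F$ over $K$.
The generic fiber over $W'$ of the smooth locus of $\pi^{-1}(W')$ is regular, and its base change to $F$ has the singularity $R$.
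\end{proof}

\begin{theorem}
\label{criterion}
The following are equivalent:
\begin{enumerate}
\item The singularity $R$ descends to a regular scheme.
\item The orbit ideal $\ido\subset S$ is generated by a regular sequence, and $\trdeg(F/k)\geq c$.
\item The $S$-module $S/\ido$ has finite projective dimension, and $\trdeg(F/k)\geq c$.
\end{enumerate}
\end{theorem}

\begin{proof}
The orbit ideal does not depend on $F$. By Lemma \ref{field}, we may thus assume that $F$ has infinite transcendence degree.
Let $\ida\subset P$ be the preimage of $\ido R$. By the Artin--Rees Lemma,
$\ida\cap\maxid^{N+1}\subset\maxid\ida$ for some $N\geq 1$.
Propositions \ref{lower} and \ref{upper} give a form $B$ whose fiber ideal satisfies
$\ida\subset\idp\subset\ida+\maxid^N$. Then
$$
\ida\cap\maxid\idp\subset\ida\cap(\maxid\ida+\maxid^{N+1})=\maxid\ida.
$$
So each minimal system of generators of $\ida$ extends to one of $\idp$, and the latter is a regular sequence by Lemma \ref{fiber}.
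It follows that $\ida\subset P$ and $\idp/\ida\subset P/\ida$ are both generated by regular sequences.

(1)$\Rightarrow$(2). Let $\idp'$ be the fiber ideal of a regular form. Then $I\subset\ida\subset\idp'$ by Proposition \ref{lower}.
Lemma \ref{fiber} gives $I\cap\maxid\ida\subset I\cap\maxid\idp'=\maxid I$.
Thus a minimal system of generators of $I$ extends to one of $\ida$, and $\ido R=\ida/I$ is generated by a regular sequence.
The map $S\ra R$ is faithfully flat with $\maxid_SR=\maxid_R$, so the same holds for $\ido$.

(2)$\Rightarrow$(3). Use the Koszul complex.

(3)$\Rightarrow$(1). The $R$-module $P/\ida$ has finite projective dimension. So does its quotient
$P/\idp=R/\maxid_BR$ by a regular sequence. As $B\ra R$ is faithfully flat, the residue field of $B$ has finite
projective dimension over $B$. By Serre's Theorem, $B$ is regular.
\end{proof}

If $R$ is not regular, then $\maxid_S$ is not generated by a regular sequence. So we obtain
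the correct version of Schr\"oer's first main theorem, now valid in all dimensions:

\begin{corollary}
If $R$ is not regular and descends to a regular scheme, then some motion does not fix the closed point.
\end{corollary}

\section{Invertible summands of the cotangent sheaf}
\label{summands}

From now on we assume $F\neq k$, and fix some $\lambda\in F\smallsetminus k$.
For a polynomial $f$ over $k$, the equation $f+\lambda=0$ defines a regular scheme over $k(\lambda)$,
since its coordinate ring is a localization of a polynomial ring over $k$.

The module $\Omega^1_{X/F,x}$ has an invertible summand if and only if some derivation of $\O_{X,x}$ takes a unit as a value.
If $X=Y\otimes_EF$ has positive dimension at $x$, with $Y$ regular, and $x$ has codimension at most one, this does hold:
a finitely generated module of positive rank over a field or a discrete valuation ring has a free summand.
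It fails in codimension two.

\begin{example}
\label{e72}
Let $p=2$ and $g=z^2+y^3z+x^3+\lambda x$. The surface $g=0$ over $k(\lambda)$ is smooth except at the point
$(x^2+\lambda,y,z)$. There $x$ is a unit and $x^2+\lambda=(z^2+y^3z)/x$. So the local ring is regular, with parameters $y,z$.
The three partial derivatives $x^2+\lambda$, $y^2z$, $y^3$ generate the ideal $(z^2,y^2z,y^3)$, which needs three generators.
Hence no relation among them has a unit coefficient, and the cotangent module has no invertible summand.
By flatness, this stays true over $F$.

Write $\lambda=\nu^4$. The substitutions $x\mapsto x+\nu^2$ and then $z\mapsto z+\nu x$ turn $g$ into
$z^2+x^3+\nu xy^3+y^3z$. Multiplying $x,y,z$ by $\nu^2,\nu,\nu^3$, we reach a multiple of
$z^2+x^3+xy^3+y^3z$. This is Artin's equation for $E_7^2$.
\end{example}

\begin{remark}
The proof of \cite{Schroeer}, Theorem 5.3 uses a natural map $\shF^{\vee\vee}|_{Y'}\ra(\shF|_{Y'})^{\vee\vee}$
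for a closed subscheme $Y'\subset Y$. In general there is no such map: both sides merely map to the dual of $\shF^\vee|_{Y'}$.
The results of \cite{Schroeer} that we use below do not depend on that theorem.
\end{remark}

The next result shows that the theorem fails for all $p$ and in all dimensions $d\geq 2$,
and that no bound on the exponent can repair it.

\begin{theorem}
Let $q=p^e>1$ and $d\geq 2$. Put $N=q^2+q$ and
$$
f=t^q+t(uv)^{q^2}+u^{N+1}+v^{N+1}+w_1^{q+1}+\ldots+w_{d-2}^{q+1}.
$$
The isolated singularity defined by $f$ descends to a regular scheme.
However, with $K=k$, every motion of exponent $q$ fixes the closed point,
and the cotangent module has no invertible summand.
\end{theorem}

\begin{proof}
The substitution $t\mapsto t+a(uv)^j$ adds $a^q(uv)^{qj}+a(uv)^{q^2+j}$ to $f$.
Using it for $j=0$, $j=q$ and $j=q+1$, with suitable $a\in F$, we turn $f+\lambda$ into $f+b(uv)^{N+1}$ for some $b\in F$.
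Put $\varepsilon=1+bv^{N+1}$. The equations
$$
\alpha(\beta\gamma)^{q^2}=\alpha^q,\qquad \beta^{N+1}=\varepsilon\alpha^q,\qquad \gamma^{N+1}=\delta^{q+1}=\alpha^q
$$
have a solution in units of $P$ by Hensel's Lemma, since their jacobian matrix at $(1,1,1,1)$ is the identity.
Then $f(\alpha t,\beta u,\gamma v,\delta w)=\alpha^q(f+b(uv)^{N+1})$. Thus $f+\lambda$ gives a regular form.

The partial derivatives of $f$ are the monomials $(uv)^{q^2}$, $u^N$, $v^N$, $w_i^q$. In particular, the singularity is isolated.
None of these monomials divides another, and $S$ is free over $k[[u,v,w]]$. So every relation among them in $S$
has its coefficients in $\maxid_S$. By flatness, the coefficients of a relation in $R$, or in $A[[T]]/(f)$, have zero constant term.
For $R$, this shows that no derivation takes a unit as a value.

A motion of exponent $q$ has the form $T_j\mapsto T_j+\theta_j$ with $\theta_j^q=0$.
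Each monomial of $f$ is a $q$-th power, or a $q$-th power times a variable. Hence
$0=f(T+\theta)=\sum\theta_j\,\partial f/\partial T_j$ in $A[[T]]/(f)$.
So the $\theta_j$ have zero constant term, which means that the motion fixes the closed point.
\end{proof}

\section{Rational double points}
\label{rdp section}

In this section $p=2$ and $P=F[[x,y,z]]$. We use Artin's classification \cite{Artin77}.
Given an equation $f$, we write $\Delta^j$ for the ideal generated by $f$ and its iterated partial derivatives of order at most $j$.
By Lemma \ref{fiber}, these ideals are defined over $E$ for every form.

The singularities $D_n^r$ with $r\geq 1$ have the equations
$$
z^2+x^2y+xy^m+xy^{m-r}z\quad(n=2m),\qquad z^2+x^2y+y^mz+xy^{m-r}z\quad(n=2m+1),
$$
where $r\leq m-1$. We substitute $z\mapsto z+y^r$ in the first and $x\mapsto x+y^r$ in the second. Both become
\begin{equation}
\label{dn}
f=z^2+x^2y+xy^az+y^s,\qquad n=2a+s,\quad r=\lfloor s/2\rfloor,
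\end{equation}
with $a=m-r\geq 1$ and $s\geq 2$.

\begin{proposition}
\label{type d}
The singularity {\rm(\ref{dn})} descends if and only if $s$ is a power of two that divides $a$.
Equivalently, $2r$ is the largest power of two dividing $n$.
\end{proposition}

\begin{proof}
Suppose that $s=2r$ is a power of two dividing $a$. Put $\pi=y^s+\lambda$ and
$$
g=z^2+x^2y+xz\pi^{a/s}+\pi.
$$
The surface $g=0$ over $k(\lambda)$ is regular at the point $(x,z,\pi)$. Write $\lambda=\nu^{2s}$.
The substitutions $y\mapsto y+\nu^2$ and $z\mapsto z+\nu x$ turn $g$ into
$z^2+\varepsilon x^2y+xy^az+y^s$, where $\varepsilon=1+\nu y^{a-1}$ is a unit because $a\geq 2$.
Choose a unit $\beta$ with $\beta^{1-2a}=\varepsilon$. Then
$$
f(\beta^{r-a}x,\beta y,\beta^rz)=\beta^s(z^2+\varepsilon x^2y+xy^az+y^s),
$$
so $g$ gives a regular form of (\ref{dn}).

Conversely, let $\idp$ be the fiber ideal of a regular form. We have
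$$
f_x=y^az,\qquad f_y=x^2+axy^{a-1}z+sy^{s-1},\qquad f_z=xy^a.
$$
The ideal $(f,f_y,y)$ is $\maxid$-primary, so $y$ is not a zero divisor in $P/(f,f_y)$. In this ring,
$$
\Delta^1=y^a(x,z),\qquad \Delta^2=(y^a,\,axy^{a-1},\,ay^{a-1}z),\qquad \Delta^3=(y^a,\,ay^{a-1}).
$$
If $a$ is odd, then $\maxid=(\Delta^2:\Delta^3)$ is defined over $E$. So $\idp=\maxid$ and $f\in\maxid\idp$, contradicting Lemma \ref{fiber}.

Hence $a$ is even, and $(\Delta^1:\Delta^2)=(x,z,f,f_y)$ is a proper ideal defined over $E$.
Thus $x,z\in\idp$, and $\idp=(x,z,y^q)$ for some power of two $q\geq 1$.
We have $f\in\idp\smallsetminus\maxid\idp$ and $f\equiv y^s$ modulo $\maxid\idp$. Therefore $s=q$.

Now $\Delta^2=(x^2,z^2+y^s,y^a)$. Put $l=\lfloor a/s\rfloor$. The ring $P/(x^2,z^2+y^s)$ is free over $F[[y]]$ with basis $1,x,z,xz$.
In this ring, $\idp=(x,z)$ and $\idp^{2l+1}=y^{sl}(x,z)$. So the image of $\Delta^2+\idp^{2l+1}$ has the basis
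$y^a,\,y^{sl}x,\,y^{sl}z,\,y^{sl}xz$, and the colength of this ideal is $a+3sl$.
By Lemma \ref{fiber}, this number is divisible by $s$. Hence $s$ divides $a$.
\end{proof}

\begin{proposition}
\label{type e}
Among the eleven singularities $E_n^r$, exactly $E_7^0$, $E_7^1$, $E_7^2$ and $E_8^0$ descend.
\end{proposition}

\begin{proof}
The equations for $E_7^0$ and $E_8^0$ have the shape $f=z^2+h(x,y)$, so $f+\lambda$ gives a regular form.
Example \ref{e72} treats $E_7^2$. For $E_7^1$, consider
$$
f=z^2+x^3+xy^3+y^4z.
$$
The substitution $z\mapsto z+\lambda^{1/2}+\lambda^{1/4}y^2+\lambda^{1/8}y^3$ turns $f+\lambda$ into $f+\lambda^{1/8}y^7$.
Give $x,y,z$ the weights $6,4,9$. The equation for $E_7^0$ has weight $18$, and the two further terms have higher weight.
So we have a rational double point of type $E_7$ (\cite{Lipman}, \S24).
Computed from $f+\lambda$, its Tjurina algebra is
$$
F[x,y,z]/(z^2+\lambda,\ x^2+y^3,\ xy^2,\ y^4),
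$$
which has length $12$. The Tjurina number of $E_7^r$ is $14-2r$ (\cite{Artin77}; see \cite{Schroeer}, Table 2). So the type is $E_7^1$.

The singularities $E_6^0$, $E_6^1$, $E_7^3$, $E_8^2$, $E_8^4$ have nontrivial local fundamental group \cite{Artin77}.
By purity of the branch locus, a singularity of dimension at least two that descends has trivial local fundamental group
(\cite{Schroeer}, Corollary 2.4). So these five do not descend.

For $E_8^1$ we have $f=z^2+x^3+y^5+xy^3z$ and $\Delta^2=(x^2,z^2,xy^2,y^3,y^2z)$. The colength is $9$, which forces $\idp=\maxid$ for every form.
For $E_8^3$ we have $f=z^2+x^3+y^5+y^3z$, with $\Delta^1=(x^2,z^2,y^3,y^2z)$ and $\Delta^2=(x^2,y^2,z^2)$.
So $\idp$ contains $(\Delta^1:\Delta^2)=(x^2,y,z)$. In both cases $f\in\maxid\idp$, and no form is regular.
\end{proof}

\begin{theorem}
\label{rdp}
For $p=2$, the rational double points that descend to regular schemes are $A_{2^e-1}$ with $e\geq 1$, all $D_n^0$,
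the $D_n^r$ for which $2r$ is the largest power of two dividing $n$, and $E_7^0$, $E_7^1$, $E_7^2$, $E_8^0$.
\end{theorem}

\begin{proof}
For $A_n$ we have $f=xy+z^{n+1}$ and $x,y\in\Delta^1$. So $\idp=(x,y,z^q)$ with $q$ a power of two, and a regular form requires $n+1=q$.
In that case, $f+\lambda$ gives a regular form. It also does so for each $D_n^0$, by the first part of the proof of
\cite{Schroeer}, Theorem 6.3. Propositions \ref{type d} and \ref{type e} cover the other types.
\end{proof}

Hirokado considered proper fibrations of threefolds. The list is the same in that setting:

\begin{corollary}
Each singularity in Theorem \ref{rdp} is the only singularity on the geometric generic fiber of some
fibration of a smooth projective threefold over $\PP^1_k$.
\end{corollary}

\begin{proof}
Each regular form above is given by a polynomial $g$ over $k(\lambda)$, at a maximal ideal $\mathfrak{n}$ with purely inseparable residue field.
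Isolated hypersurface singularities are finitely determined \cite{BGM}. So for large $N$ and all $h\in\mathfrak{n}^N$,
the polynomial $g+h$ gives a regular form of the same singularity.
For large $d$, the $h\in\mathfrak{n}^N$ of degree at most $d$ define an embedding of $\PP^3$ away from this point.
By Bertini's Theorem, a general such $g+h$ defines a surface in $\PP^3_{k(\lambda)}$ that is smooth elsewhere.
Take its closure in $\PP^3_k\times\PP^1_k$, and resolve the singularities by a projective morphism that is an isomorphism over the regular locus \cite{CP}.
\end{proof}

\section{Simple singularities}
\label{simple section}

Now $p>0$ is arbitrary. We call a quadratic form \emph{nondegenerate} if its polar bilinear form is, and we allow the form in zero variables.
By Greuel and Kr\"oning \cite{GK}, every simple hypersurface singularity is defined by $f+Q$, where $Q$ is a nondegenerate quadratic form in new variables,
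and $f$ is an ADE equation in two variables or, if $p=2$, a rational double point.
We first show that $Q$ does not matter. The last step of the proof is a variant of Tougeron's Lemma;
compare the uniqueness in the splitting lemma \cite{GP}.

\begin{proposition}
\label{stable}
Let $f\in F[x_1,\ldots,x_n]$ be nonzero. Suppose that $f\in(x)^3$, or that $p=2$ and $f\in x_1^2+(x)^3$.
Let $Q(w_1,\ldots,w_h)$ be a nondegenerate quadratic form. Then $f$ descends if and only if $f+Q$ does.
\end{proposition}

\begin{proof}
We may take $Q$ to be a sum of squares if $p$ is odd, and hyperbolic if $p=2$.
Suppose that $g\in\Lambda$ defines a regular form of $f$. Then $g+Q$ defines a regular local ring.
In $P$ we have $g=\varepsilon f$ with $\varepsilon$ a unit, and $\varepsilon f+Q$ becomes $\varepsilon(f+Q)$ after rescaling the $w_j$.

Conversely, let $g\in\Lambda$ define a regular form of $f+Q$, where now $P=F[[x,w]]$.
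Choose $E$-derivations $D_1,\ldots,D_h$ of $\Lambda$ for which the matrix $(D_iw_j)$ is invertible.
The partial derivatives $f_1,\ldots,f_n$ of $f$ lie in $\maxid^2$. So the linear parts of the $D_ig$ form a basis for
the span of the $w_j$, and the matrix $(D_jD_ig)$ is invertible.

Suppose that $c_0g+\sum c_iD_ig\in\maxid_\Lambda^2$ with $c_i\in\Lambda$. Applying $D_j$ gives $\sum c_iD_jD_ig\in\maxid_\Lambda$.
Hence $c_1,\ldots,c_h\in\maxid_\Lambda$, and then $c_0\in\maxid_\Lambda$ because $g\notin\maxid_\Lambda^2$.
Thus $\Lambda/(g,D_1g,\ldots,D_hg)$ is regular. It is a form of
$$
P/(f+Q,\ w_1-\alpha_1,\ldots,w_h-\alpha_h)
$$
for certain $\alpha_j\in(f_1,\ldots,f_n)P$. Eliminating the $w_j$, we can write this ring as
$F[[x]]/(f+\sum c_{ij}f_if_j)$ with $c_{ij}\in F[[x]]$.

It remains to transform $f$ into $f+\sum c_{ij}f_if_j$. Put $\xi_i=\sum_ja_{ij}f_j$ with unknown $a_{ij}\in F[[x]]$.
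Let $\epsilon\in\{0,1\}$ be the coefficient of $x_1^2$ in $f$. Taylor's formula gives
$$
f(x+\xi)=f+\sum\xi_if_i+\epsilon\xi_1^2+\sum H_{\mu\nu}(x,\xi)\xi_\mu\xi_\nu,\qquad H_{\mu\nu}(0,0)=0.
$$
So it suffices to solve the equations
$$
a_{ij}+\epsilon\delta_{ij}a_{1j}^2+\sum H_{\mu\nu}(x,\xi)a_{\mu i}a_{\nu j}=c_{ij}.
$$
Modulo $(x)$ the last sum disappears. The remaining system has a solution in $F$, and its jacobian matrix is the identity.
Hensel's Lemma gives a solution in $F[[x]]$. The map $x\mapsto x+\xi$ is an automorphism, since $\xi_i\in(x)^2$.
\end{proof}

In characteristic two, the list of simple curve singularities contains the series
$$
A_{2m}^0:\ x^2+y^{2m+1},\qquad A_{2m}^r:\ x^2+xy^{2m-r}+y^{2m+1}\quad(1\leq r\leq m-1).
$$
The first clearly descends. For the second, the answer depends on an arithmetic condition.

\begin{proposition}
\label{curves}
Let $p=2$ and $r\geq 1$. The curve singularity $A_{2m}^r$ descends if and only if the odd part of $2m-r$ is less than $2(m-r)$.
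\end{proposition}

\begin{proof}
Write $a=2m-r=2^ea_0$ with $a_0$ odd, and put $d=2a-2m-1$. This is a positive odd number, and the condition reads $a_0\leq d$.
Put $f=x^2+xy^a+y^{2m+1}$.

Suppose that $a_0\leq d$. The substitution $x\mapsto x+by^j$ adds $b^2y^{2j}+by^{a+j}$ to $f$.
So we can trade a term $b^2y^{2a-2i}$ for $by^{2a-i}$. After $e+1$ such steps, $f+\lambda$ becomes $f+by^{2a-a_0}$, where $b\neq 1$ is a root of $\lambda$.
As $2a-a_0\geq 2m+1$, this equals $x^2+xy^a+\varepsilon y^{2m+1}$ for a unit $\varepsilon$.
That is $\beta^{-2a}f(\beta^ax,\beta y)$, where $\beta^{-d}=\varepsilon$. Hence $f+\lambda$ gives a regular form.

Now suppose that $d<a_0$, and let $B$ be any form. We show that $B$ is not regular.
The differentials of elements of $B$ span the cotangent space of $R$. So there is an $\eta\in B$, with value $\eta_0\in F$,
such that $t=\eta-\eta_0$ generates an ideal of colength two in $R$. The minimal polynomial of $\eta_0$ over $E$, evaluated at $\eta$, is
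$\pi=t^q$ for some power of two $q\geq 1$. Let $D\subset F[[t]]$ be the $\pi$-adic completion of $E[\eta]$.
The $D$-module $\hat B$ is finite and torsion free. It has rank two, because $\dim_E(\hat B/\pi\hat B)=2q$. Hence
$$
\hat B=D[\xi]/(\xi^2+b\xi+g),\qquad R=F[[t]][\xi]/(\xi^2+b\xi+g)
$$
with $b,g\in D$.

The normalization of $R$ is $F[[t]][\theta]$, where the uniformizer $\theta$ satisfies an Eisenstein equation.
The $\delta$-invariant of $R$ is $m$. So for some $h\in F[[t]]$, the element $\tilde\xi=\xi+h$ is $t^m\theta$ times a unit of $F[[t]]$.
It satisfies $\tilde\xi^2+b\tilde\xi+\tilde g=0$, where
$$
\tilde g=g+h^2+bh,\qquad \ord_t(\tilde g)=2m+1=2a-d.
$$
Put $a'=\ord_t(b)$. The Tjurina ideal of this equation is $(\tilde\xi^2,t^{a'},a't^{a'-1}\tilde\xi)$ if $a'\leq 2m$,
and $(\tilde\xi^2,t^{2m})$ otherwise. So the Tjurina number is $2a'$ or $2a'-1$ in the first case, and $4m$ in the second.
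The same computation applies to $f$, where $a<2m$. Therefore $a'=a$.
After rescaling $\xi$ by a unit of $D$, we have $b=\pi^l$ with $a=ql$. In particular, $q\leq 2^e$.

Let $\partial_i$ be the $i$-th Hasse derivative with respect to $t$, or equivalently $\eta$. It preserves $D$. So does the additive operator
$$
\rho(u)=\sum_{j=0}^e\left(\partial_{2a-2^ja_0}u\right)^{2^{e-j}}.
$$
We have $\partial_{2i}(h^2)=(\partial_ih)^2$, and the odd Hasse derivatives of $h^2$ vanish.
Moreover, $\partial_{a+i}(\pi^lh)\equiv\partial_ih$ modulo $\pi$. Consequently, modulo $\pi$,
$$
\rho(h^2+\pi^lh)\equiv\sum_{j=1}^e(\partial_{a-2^{j-1}a_0}h)^{2^{e-j+1}}+\sum_{j=0}^e(\partial_{a-2^ja_0}h)^{2^{e-j}}=h.
$$
The $j$-th summand of $\rho(\tilde g)$ has order at least $2^{e-j}(2^ja_0-d)\geq 2^e\geq q$. So $\rho(\tilde g)\equiv 0$ modulo $\pi$.
Thus $h_0=\rho(g)$ is an element of $D$ that is congruent to $h$ modulo $\pi$.

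It follows that $g_0=g+h_0^2+\pi^lh_0\in D$ is congruent to $\tilde g$ modulo $\pi^2$.
Since $\ord_t(\tilde g)>a\geq q$, we get $\ord_t(g_0)>q$, and hence $g_0\in\pi^2D$.
With $\xi_0=\xi+h_0$, we have $\hat B=D[\xi_0]/(\xi_0^2+\pi^l\xi_0+g_0)$. This ring is not regular.
\end{proof}

We can now state the full classification. For surfaces in odd characteristic, it is Hirokado's result \cite{Hirokado}.

\begin{theorem}
\label{simple}
A simple hypersurface singularity of positive dimension descends to a regular scheme if and only if it can be defined by $f+Q$,
where $Q$ is a nondegenerate quadratic form in new variables and $f$ is one of the following:
\begin{enumerate}
\item $x^{p^e}$ with $e\geq 1$, for any $p$;
\item $x^3+y^5$, for $p=3$ or $p=5$;
\item $x^3+y^4$, for $p=2$ or $p=3$;
\item for $p=2$, a curve singularity $A_{2m}^0$, or $A_{2m}^r$ with the odd part of $2m-r$ less than $2(m-r)$;
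\item for $p=2$, a rational double point of type $D$ or $E$ from Theorem \ref{rdp}.
\end{enumerate}
\end{theorem}

\begin{proof}
A nondegenerate quadratic form does not descend, since its jacobian ideal is $\maxid$.
In all other cases, Proposition \ref{stable} reduces us to $f=x^{n+1}$, to a simple plane curve singularity,
or to a rational double point of type $D$ or $E$ with $p=2$. Theorem \ref{rdp} settles the last case.
By Lemma \ref{fiber}, the equation $x^{n+1}$ descends only if $n+1$ is a power of $p$. For each $f$ in (1), (2) and (3), the polynomial $f+\lambda$ gives a regular form.

A curve singularity that descends is unibranch, because regular local rings are geometrically unibranch and
purely inseparable base change is a universal homeomorphism. This excludes the curves of types $A_{2m-1}$, $D_n$ and $E_7$.
For odd $p$, the type $A_{2m}$ has been reduced to one variable. For $p=2$, it is covered by Proposition \ref{curves} and the remark before it.

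The types $E_6$ and $E_8$ remain. Consider $f=x^3+y^b$ with $b=4$ or $b=5$.
If $p$ does not divide $3b$, then $f\in\maxid\Delta(I)\subset\maxid\idp$, so $f$ does not descend. Otherwise $f$ is listed in (2) or (3).
The further normal forms in \cite{GK} are these:
$$
\begin{array}{c|l|l|l}
p & \text{type} & \text{equation} & \text{obstruction}\\
\hline
2 & E_6^1 & x^3+y^4+xy^3 & \Delta(\Delta(I))=(x^2,y^2)\\
3 & E_6^1 & x^3+y^4+x^2y^2 & \text{$\Delta(I)$ has colength $7$}\\
3 & E_8^1 & x^3+y^5+x^2y^3 & \text{$\Delta(I)$ has colength $10$}\\
3 & E_8^2 & x^3+y^5+x^2y^2 & \text{$\Delta(I)$ has colength $8$}\\
5 & E_8^1 & x^3+y^5+xy^4 & \text{$\Delta(I)$ has colength $8$}
\end{array}
$$
In the first row, $\idp$ contains $(x^2,y^2)$. In the other rows, the colength is prime to $p$, so $\idp=\maxid$.
Each time $f\in\maxid\idp$, and by Lemma \ref{fiber} no form is regular.
\end{proof}

\end{document}
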